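\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA*}{Theorem~A}
\newtheorem*{theoremB*}{Theorem~B}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_{\mathrm m}}
\def\cO{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title{Fano manifolds with prescribed Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The construction problem asks which collections of integers are the Hodge numbers of a smooth projective variety. We study it for Fano manifolds. We show that, up to a Tate twist depending only on the weight, every symmetric sequence of non-negative integers is the list of Hodge numbers of a cohomology group of a Fano manifold, provided that the middle entry, if there is one, is large. We also determine all linear relations and congruences among the Hodge numbers of Fano manifolds of a given dimension, and we solve the construction problem modulo any integer in any bounded range of degrees.
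\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec: intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The Hodge numbers $h^{p,q}=\dim H^q(X,\Omega^p_X)$ of a smooth complex projective variety $X$ of dimension $n$ satisfy
\begin{align}\label{eq: symmetries}
h^{p,q}=h^{q,p}=h^{n-p,n-q}.
\end{align}
The question of which collections of numbers actually occur is known as the construction problem; see Simpson's survey \cite{Sim}. Three forms of it have been answered. Kotschick--Schreieder \cite{KS} proved that there are no linear relations or congruences beyond \eqref{eq: symmetries}. Paulsen--Schreieder \cite{PS} realized every diamond with $h^{0,0}=1$ satisfying \eqref{eq: symmetries} modulo any integer. Schreieder \cite{Sch} showed that the Hodge numbers of a single cohomology group can be any symmetric sequence, provided that the middle entry is not too small.

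In this paper, we consider these three questions for Fano manifolds, that is, for smooth projective varieties with ample anti-canonical bundle. Kodaira vanishing gives the additional constraint
\begin{align}\label{eq: Kodaira}
h^{p,0}=0\qquad(p>0).
\end{align}
The usual tools, such as blow-ups and hypersurfaces of large degree, do not preserve the Fano condition. In fact, only finitely many diamonds occur in each dimension \cite{KMM}, so the dimension has to vary in the second and third questions. Our first theorem, whose proof is elementary, answers the first two questions.

\begin{theoremA*}
The following hold.
\begin{itemize}
\item[(1)] For every $n\ge1$, the Hodge diamonds of Fano manifolds of dimension $n$ generate the group of all integer arrays $(h^{p,q})_{0\le p,q\le n}$ satisfying \eqref{eq: symmetries} and \eqref{eq: Kodaira}.
\item[(2)] Let $m,d\ge2$, and let an integer $a^{p,q}$ be given for all $p\ge q\ge1$ with $p+q\le d$. Then there is a Fano manifold $X$ such that $h^{p,q}(X)\equiv a^{p,q}\pmod m$ for all these $p,q$.
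\end{itemize}
\end{theoremA*}

The third question asks for exact values. By \eqref{eq: Kodaira}, an arbitrary sequence can only be realized after a Tate twist, which shifts both indices by the same amount. Our main theorem states that, away from the middle entry, a twist removes every restriction.

\begin{theoremB*}
For every $w\ge1$, there is an integer $t_0(w)$ with the following property. Let $t\ge t_0(w)$, and let $(a^{w,0},a^{w-1,1},\ldots,a^{0,w})$ be non-negative integers with $a^{p,q}=a^{q,p}$. If $w$ is even, assume that $a^{w/2,w/2}$ is sufficiently large in terms of $t$ and the other entries. Then there is a Fano manifold $X$ such that
\begin{itemize}
\item[(i)] $h^{p+t,q+t}(X)=a^{p,q}$ for all $p,q\ge0$ with $p+q=w$, and the other Hodge numbers of $H^{w+2t}(X)$ vanish;
\item[(ii)] $h^{p,q}(X)=0$ whenever $p\ne q$ and $p+q<w+2t$.
\end{itemize}
\end{theoremB*}

For example, a cohomology group of odd degree of a Fano manifold can have Hodge numbers $1,0,\ldots,0,1$ with an arbitrarily long gap. In odd weight, we obtain a complete answer up to twist.

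\begin{corollary}
Let $w$ be odd. For a sequence $(a^{w,0},\ldots,a^{0,w})$ of non-negative integers, the following are equivalent:
\begin{itemize}
\item[(i)] it is the list of Hodge numbers of $H^{w+2t}(X,\mathbb Q)(t)$ for some Fano manifold $X$ and some $t$;
\item[(ii)] it is symmetric.
\end{itemize}
\end{corollary}

We do not determine the smallest possible twist. In particular, we leave open whether $t_0(w)=1$ is allowed, which would mean that \eqref{eq: Kodaira} is the only constraint on the entries off the middle.

The closest earlier result that we know is due to Kiem--Kim--Lee--Lee \cite{KKLL}. Using the Cayley trick, they placed the derived category, and with it a twist of the cohomology, of every smooth complete intersection in projective space inside that of a Fano manifold. Their construction is all that we need for Theorem~A. For Theorem~B, we must isolate a single pair of Hodge types. As in \cite{Sch}, this is done by taking invariants under a finite abelian group. The quotient has toric singularities, and the main task is to remove them while keeping the anti-canonical bundle ample.

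We do this in two steps. We first repeat the homogeneous coordinates of a toric resolution until the anti-canonical bundle becomes ample; this operation appears in toric topology as the simplicial wedge construction \cite{BBCG}. The result is smooth but not compact. We then replace it by a Fano complete intersection in a finite-dimensional model of its Borel construction. This step is in the spirit of the Godeaux--Serre method, which Ottem--Rennemo \cite{OR} used to produce Fano manifolds with torsion in $H^3$.

Let us also record a consequence of Theorem~A~(2). A nonzero integer polynomial takes a nonzero value at some integer point, and this value stays nonzero modulo a large integer. Hence we obtain the following.

\begin{corollary}
No nonzero polynomial with rational coefficients in the numbers $h^{p,q}$ $(p\ge q\ge1)$ vanishes on all Fano manifolds.
\end{corollary}

\bigskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
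\section{Basic definitions and known results}\label{sec: background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section, we fix notation and state the results that we quote. All varieties are defined over $\C$, and line bundles are written additively.

\subsection{Hodge polynomials}
For a variety $V$, we use the mixed Hodge structure on its cohomology to define
\[
e(V)\coloneqq\sum_{i,p,q}(-1)^{i+p+q}\,h^{p,q}(H^i(V))\,x^py^q ,
\]
and we define $e_c(V)$ in the same way using $H^i_c(V)$. If $V$ is smooth and projective, then both are equal to the \textbf{Hodge polynomial} $h(V)\coloneqq\sum h^{p,q}(V)x^py^q$. We put $z\coloneqq xy$.

The polynomial $e_c$ is additive for stratifications and multiplicative for Zariski locally trivial fibrations, and $e_c(\A^1)=z$ (see \cite[Sect.~1]{DK}). If $V$ is smooth of pure dimension $n$, then Poincar\'e duality gives
\begin{align}\label{eq: duality}
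e(V)(x,y)=z^n\,e_c(V)(x^{-1},y^{-1}).
\end{align}

We call a polynomial or power series in $x,y$ \textbf{diagonal} if it depends only on $z$. We denote by $P^{\od}$ the sum of the terms of $P$ which are not diagonal. Thus $(DP)^{\od}=DP^{\od}$ if $D$ is diagonal. For $p>q$, we set
\[
\mu_{p,q}\coloneqq x^py^q+x^qy^p .
\]
We write $P\equiv_dQ$ if $P$ and $Q$ have the same terms of total degree at most $d$.

If $V$ is smooth, then $H^i(V)$ has weights at least $i$ \cite{Del}, so the terms of $e(V)$ of degree at most $d$ only involve $H^i(V)$ for $i\le d$. This proves the following.

\begin{lemma}\label{lem: truncation}
If a morphism $V'\to V$ of smooth varieties induces isomorphisms on $H^i$ for all $i\le d$, then $e(V')\equiv_de(V)$.
\end{lemma}

\subsection{A Lefschetz theorem}
We use the following special case of the Lefschetz theorem with large fibers. The morphism in it need not be proper.

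\begin{theorem}[{\cite[Part II, Sect.~1.1]{GM}}]\label{thm: GM}
Let $V$ be a smooth connected quasi-projective variety, and $g\colon V\to\PP^r$ a morphism whose fibers have dimension at most $c$. For a general hyperplane $L\subset\PP^r$, the restriction $H^i(V)\to H^i(g^{-1}(L))$ is an isomorphism for $i<\dim V-c-1$.
\end{theorem}

\bigskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear relations and congruences}\label{sec: congruences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section, we recall the Cayley trick in a form that allows a non-compact base, and we deduce Theorem~A.

\subsection{The Cayley trick}
Let $B$ be a smooth connected variety, and $E$ a vector bundle on $B$ of rank $k+1\ge2$. Let $s$ be a section of $E$ transversal to the zero section, with zero locus $Y$. We denote by $\PP(E)$ the bundle of one-dimensional quotients of $E$, and by $\xi$ its tautological line bundle. Then $s$ defines a section of $\xi$, and we call its zero locus $V\subset\PP(E)$ the \textbf{Cayley hypersurface} of $s$.

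\begin{lemma}[{cf.\ \cite{KKLL}}]\label{lem: Cayley}
The variety $V$ is smooth and connected, and we have
\begin{align*}
-K_V&=(-K_B-\det E+k\xi)|_V,\\
e(V)&=(1+z+\cdots+z^{k-1})\,e(B)+z^k\,e(Y).
\end{align*}
\end{lemma}

\begin{proof}
Locally on $B$, the hypersurface $V$ is given by $\sum_{i=0}^kp_is_i=0$, where $[p_0:\cdots:p_k]\in\PP^k$. At a singular point, all $s_i$ would vanish and $\sum p_i\,ds_i=0$, which contradicts transversality. The fiber of $V\to B$ is $\PP^{k-1}$ over $B\setminus Y$ and $\PP^k$ over $Y$, and both families are Zariski locally trivial. Hence $V$ is connected, and the second formula holds for $e_c$. Since $\dim V=\dim B+k-1=\dim Y+2k$, it holds for $e$ by \eqref{eq: duality}. The first formula follows by adjunction from $K_{\PP(E)}=K_B+\det E-(k+1)\xi$.
\end{proof}

We order the pairs $(p,q)$ with $p\ge q\ge1$ first by $p+q$ and then by $q$. In what follows, ``later terms'' refers to this order.

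\begin{lemma}\label{lem: triangular}
For $p>q\ge1$, there is a Fano manifold $F_{p,q}$ of dimension $p+q$ such that $h(F_{p,q})^{\od}=\mu_{p,q}+(\text{later terms})$.
\end{lemma}

\begin{proof}
Take the Cayley hypersurface of a general section of $E=\cO(1)^{\oplus q}\oplus\cO(p-q+2)$ on $\PP^{p+1}$. Its anti-canonical bundle is $q\xi$, which is ample since $E$ is ample. The zero locus $Y$ is a smooth hypersurface of degree $p-q+2$ in $\PP^{p-q+1}$. Thus $h(Y)^{\od}$ is homogeneous of degree $p-q$, and $h^{p-q,0}(Y)=1$. The claim follows since $h(F_{p,q})^{\od}=z^qh(Y)^{\od}$.
\end{proof}

\subsection{Proof of Theorem~A}

\begin{proof}[Proof of Theorem~A]
(1) An array satisfying \eqref{eq: symmetries} and \eqref{eq: Kodaira} is determined by $h^{0,0}$ and the entries with $p\ge q\ge1$ and $p+q\le n$. For $0\le a,i\le n/2$, we have $h^{i,i}(\PP^a\times\PP^{n-a})=\min\{i,a\}+1$. Taking successive differences in $a$, we see that these products generate all arrays supported on the diagonal. By Lemma~\ref{lem: triangular}, the off-diagonal entries of the manifolds $F_{p,q}\times\PP^{n-p-q}$ form a unitriangular matrix. This proves the claim.

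(2) Consider the quotient of $(\Z/m)[x,y]$ by the monomials of degree greater than $d$. Let $U$ be the finite multiplicative group of its symmetric elements of the form $1+zP$. The Hodge polynomials of Fano manifolds give a non-empty subset $U'\subseteq U$ which is closed under products. Hence $U'$ is a subgroup, and we need to show that $U'=U$.

We have $h(\PP^d)\equiv_d(1-z)^{-1}$ and $h(\PP^{a-1})=(1-z^a)/(1-z)$. Thus $U'$ contains $1-z^a$ for all $a\ge1$, and therefore all diagonal elements of $U$. Dividing $h(F_{p,q})$ by its diagonal part, we find in $U'$ an element $1+\mu_{p,q}+(\text{later terms})$ for every $p>q\ge1$. Now take any element of $U$ other than $1$. Multiplication by a power of one of these elements, or of some $1-z^a$, removes its first non-constant term without creating earlier terms. Repeating this, we reach $1$, and hence $U'=U$.
\end{proof}

\bigskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
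\section{Non-compact varieties with ample anti-canonical bundle}\label{sec: noncompact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section, we carry out the two steps described in Section~\ref{sec: intro}, beginning with the second. A function $u$ on a variety with a $\Gm$-action is said to have \textbf{weight} $a$ if $u(\lambda v)=\lambda^au(v)$.

\subsection{Adding coordinates}
Let $W$ be a smooth connected variety with a $\Gm$-action, and let $u=(u_1,\ldots,u_N)$ be regular functions of weight $1$ on $W$, where $N=0$ is allowed. For $k\ge1$, we let $\Gm$ act on $\A^k$ by scalars and set
\[
W[k]\coloneqq\{(v,s)\in W\times\A^k\mid(u(v),s)\ne0\}/\Gm .
\]
The functions $(u,s)$ define a morphism $\varphi\colon W[k]\to\PP^{N+k-1}$. If $\tau$ is one of these functions, then the open subset $\{\tau\ne0\}$ of $W[k]$ is identified with the slice $\{\tau=1\}\subset W\times\A^k$. It follows that $W[k]$ is a smooth connected variety. We put $H\coloneqq\varphi^*\cO(1)$, so that a function of weight $a$ on $W\times\A^k$ gives a section of $aH$.

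\begin{lemma}\label{lem: room}
Assume that $-K_W$ is ample. Then there is an integer $b$, independent of $k$, such that $-K_{W[k]}-aH$ is ample for all $k\ge1$ and $a\le k-b$.
\end{lemma}

\begin{proof}
The bundle $-K_W$, with its natural linearization, descends to a line bundle $A$ on $W[k]$, and we have $-K_{W[k]}=A+kH$. Choose $c>0$ and finitely many sections $\sigma_i$ of $-cK_W$ which define an immersion of $W$ into a projective space. By decomposing them, we may assume that they are eigenvectors of $\Gm$. Then $\sigma_i$ gives a section of $cA+\beta_iH$, where $\beta_i\in\Z$ does not depend on $k$.

Choose $b$ such that $d_i\coloneqq cb-\beta_i\ge1$ for all $i$. The products of $\sigma_i$ with the monomials of degree $d_i$ in $(u,s)$ are sections of $c(A+bH)$. The open sets $\{\sigma_i\tau^{d_i}\ne0\}$ cover $W[k]$. On such a set, viewed inside the slice $\{\tau=1\}$, the ratios of our sections to $\sigma_i\tau^{d_i}$ include all $\sigma_j/\sigma_i$ and all coordinates of $s$. Hence these sections define an immersion, and $A+bH$ is ample. The claim follows since $H$ is globally generated.
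\end{proof}

\subsection{Approximation by Fano manifolds}

\begin{proposition}\label{prop: approximation}
Let $V$ be a smooth connected variety with a $\Gm$-action such that $-K_V$ is ample. Assume that there are regular functions $\psi_1,\ldots,\psi_R$ of positive weights such that $\psi=(\psi_1,\ldots,\psi_R)\colon V\to\A^R$ is proper. Then, for every $d\ge0$, there is a Fano manifold $X$ such that
\[
h(X)\equiv_d\frac{e(V)}{1-z}.
\]
\end{proposition}

\begin{proof}
Let $\nu_j$ be the weight of $\psi_j$. We apply the construction above to $W=V$ with $N=0$. Let $b$ be as in Lemma~\ref{lem: room}, and take $n$ such that
\[
n>d+R,\qquad n+1-b\ge\nu_1+\cdots+\nu_R .
\]
The variety $X_0\coloneqq V[n+1]$ is quasi-projective, and $\varphi\colon X_0\to\PP^n$ is a Zariski locally trivial fibration with fiber $V$. By \eqref{eq: duality}, we have
\[
e(X_0)=(1+z+\cdots+z^n)\,e(V).
\]

For $j=1,\ldots,R$ in turn, choose a general form $q_j$ of degree $\nu_j$ on $\PP^n$, and set
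\[
X_j\coloneqq X_{j-1}\cap\{\psi_j=q_j\}.
\]
This is a general member of the linear system in $|\nu_jH|$ spanned by $\psi_j$ and all forms of degree $\nu_j$. The system has no base points. The fibers of the morphism that it defines lie in fibers of $\varphi$, and thus have dimension at most $\dim V$.

Suppose that $X_{j-1}$ is smooth and connected of dimension $\dim V+n-j+1$. By Theorem~\ref{thm: GM}, the map $H^i(X_{j-1})\to H^i(X_j)$ is an isomorphism for $i<n-j$, and in particular for $i\le d$. Hence $X_j$ is non-empty and connected, and it is a smooth divisor in $X_{j-1}$ by Bertini's theorem. By induction and Lemma~\ref{lem: truncation}, the variety $X\coloneqq X_R$ is smooth and connected, and $e(X)\equiv_de(X_0)$.

Over a standard chart $\A^n\subset\PP^n$, the morphism $X\to\PP^n$ is the base change of $\psi$ along $(q_1,\ldots,q_R)\colon\A^n\to\A^R$. Therefore $X$ is projective. Finally,
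\[
-K_X=\bigl(-K_{X_0}-(\nu_1+\cdots+\nu_R)H\bigr)|_X
\]
is ample by Lemma~\ref{lem: room}.
\end{proof}

\subsection{Toric singularities}
A toric singularity need not have a resolution with ample anti-canonical bundle. The next proposition gives a substitute of larger dimension.

\begin{proposition}\label{prop: toric}
Let $C$ be a normal affine toric variety with a torus-fixed point, and $\delta_0$ a one-parameter subgroup of its torus $T$. Then there are a smooth toric variety $M$, a dominant toric morphism $\pi\colon M\to C$, two one-parameter subgroups $\delta,\nu$ of the torus of $M$, and characters $g_1,\ldots,g_S$ regular on $M$, such that the following conditions hold:
\begin{itemize}
\item[(i)] $-K_M$ is ample;
\item[(ii)] $(\pi,g_1,\ldots,g_S)\colon M\to C\times\A^S$ is proper;
\item[(iii)] $\delta$ lifts $\delta_0$, the morphism $\pi$ is $\nu$-invariant, and every $g_j$ has positive $\nu$-weight and non-positive $\delta$-weight;
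\item[(iv)] every orbit $O\subseteq M$ is isomorphic over the orbit $\pi(O)$ to the product of $\pi(O)$ and a torus.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the character lattice of $T$. Choose a projective toric resolution $\widetilde C\to C$ (\cite[Theorem~11.1.9]{CLS}). Let $\Sigma$ be its fan, $\rho_1,\ldots,\rho_r$ the primitive generators of the rays, and $D_1,\ldots,D_r$ the corresponding divisors. We have an exact sequence of free abelian groups
\begin{align}\label{eq: Cox}
0\longrightarrow\Lambda\longrightarrow\Z^r\longrightarrow\Pic(\widetilde C)\longrightarrow0,
\end{align}
where $\chi\in\Lambda$ is sent to $(\langle\chi,\rho_i\rangle)_i$. The torus $G\coloneqq\Hom(\Pic(\widetilde C),\Gm)$ acts on $\A^r$ with weights $[D_i]$, and its ring of invariants is $\cO(C)$. Since the cone of $C$ is strictly convex, some $\chi$ is positive on all $\rho_i$. Adding a multiple of the divisor of $\chi$ to an ample divisor, we obtain an ample class
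\[
\theta=k_1[D_1]+\cdots+k_r[D_r]\qquad\text{with all }k_i\ge1 .
\]

We recall the following facts from \cite[Ch.~5 and 14]{CLS}. A point in a representation of $G$ is $\theta$-semistable if and only if $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. Since $\theta$ is ample, a point $c\in\A^r$ is $\theta$-semistable if and only if $\{\rho_i\mid c_i=0\}$ is the set of ray generators of a cone of $\Sigma$. Since $\Sigma$ is smooth, such a point has trivial stabilizer.

Now let $G$ act on $\C^{k_1}\oplus\cdots\oplus\C^{k_r}$, with weight $[D_i]$ on the $i$-th summand. Both the semistability and the stabilizer of a point depend only on which of its $r$ components vanish. Hence $G$ acts freely on the $\theta$-semistable locus. We define $M$ to be the quotient of this locus. It is a smooth toric variety, projective over the spectrum of the ring $\mathcal R$ of invariants, and $\theta$ descends to an ample line bundle on it. Since $\theta$ is the sum of the weights of all coordinates, this line bundle is $-K_M$. This proves (i).

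Denote the coordinates by $c_{i,a}$, where $1\le a\le k_i$. We call $c_{1,1},\ldots,c_{r,1}$ old and the others new. The invariant polynomials in the old coordinates form a subring $\cO(C)\subseteq\mathcal R$, which defines $\pi$. The ring $\mathcal R$ is generated over $\cO(C)$ by finitely many monomials $g_1,\ldots,g_S$, each of which involves a new coordinate. This proves (ii).

Let $\nu$ act with weight $0$ on the old coordinates and weight $1$ on the new ones. Since \eqref{eq: Cox} splits, $\delta_0$ lifts to a diagonal action on the old coordinates. Let $\delta$ act by such a lift on the old coordinates, and with a sufficiently negative weight on the new ones. Then (iii) holds.

For (iv), note that $O\to\pi(O)$ is a surjective homomorphism of tori. The character lattice of $\pi(O)$ is a saturated sublattice of $\Lambda$. By \eqref{eq: Cox}, it is saturated in the lattice of all Laurent monomials in the $c_{i,a}$, and hence in the character lattice of $O$. Thus the homomorphism splits, and its kernel is a torus.
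\end{proof}

\bigskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing a cohomology group}\label{sec: rows}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
This section is devoted to Theorem~B. We isolate one pair of Hodge types in Section~\ref{subsec: Fermat} and move it into a Fano manifold in Section~\ref{subsec: blocks}. The middle entry is treated in Section~\ref{subsec: middle}, and the proof is completed in Section~\ref{subsec: proof}.

\subsection{A quotient of the Fermat cubic}\label{subsec: Fermat}
Fix $\ell\ge1$, and put $N\coloneqq3\ell$. Let
\[
F\coloneqq\{v_1^3+\cdots+v_N^3=0\}\subset\PP^{N-1},
\]
and let $\Gamma$ be the group of diagonal $N\times N$ matrices of determinant $1$ whose diagonal entries are cube roots of unity. A monomial in the $v_i$ is $\Gamma$-invariant if and only if all its exponents are congruent modulo $3$.

\begin{lemma}\label{lem: Fermat}
We have $e_c(F/\Gamma)^{\od}=\mu_{2\ell-1,\ell-1}$.
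\end{lemma}

\begin{proof}
The rational cohomology of $F/\Gamma$ is $H^*(F)^\Gamma$, and only its primitive middle part contributes off the diagonal. By Griffiths' theorem \cite{Gri}, taking residues identifies $H^{N-2-a,a}_{\mathrm{prim}}(F)$ with the part of degree $3(a+1)-N$ of
\[
\C[v_1,\ldots,v_N]/(v_1^2,\ldots,v_N^2).
\]
This identification is $\Gamma$-equivariant, because $\Gamma$ fixes both the equation of $F$ and the volume form. The only invariant square-free monomials are $1$ and $v_1\cdots v_N$, which correspond to $a=\ell-1$ and $a=2\ell-1$.
\end{proof}

We consider the normal affine toric variety
\[
C\coloneqq\A^N/\Gamma=\{u_0^3=u_1\cdots u_N\}\subset\A^{N+1},
\]
where $u_0=v_1\cdots v_N$ and $u_i=v_i^3$ for $i\ge1$. Let $\delta_0$ act with weight $\ell$ on $u_0$ and weight $1$ on $u_1,\ldots,u_N$. Take $M,\pi,\delta,\nu$ and $g_1,\ldots,g_S$ as in Proposition~\ref{prop: toric}. We regard $u=(u_1,\ldots,u_N)$ and
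\[
f\coloneqq u_1+\cdots+u_N
\]
as functions on $M$ as well, and we define
\[
\widehat Y\coloneqq\{u\ne0,\ f=0\}\subset M,\qquad Y\coloneqq\widehat Y/\delta(\Gm).
\]

\begin{lemma}\label{lem: Y}
The function $f$ vanishes transversally on $\{u\ne0\}\subset M$, and
\[
e(Y)^{\od}=P(z)\,\mu_{2\ell-1,\ell-1}
\]
for a polynomial $P$ with $P(0)=1$.
\end{lemma}

\begin{proof}
The functions $u_1,\ldots,u_N$ are linearly independent in the character lattice of the torus of $M$. Hence the Lie algebra of this torus contains vector fields $\partial_i$ such that $\partial_if=u_i$. This proves the first claim, and shows that $Y$ is smooth of dimension $\dim M-2$.

Let $Z\coloneqq\{u\ne0,\ f=0\}\subset C$. This is a $\Gm$-bundle over $F/\Gamma$. Every non-dense orbit of $C$ lies in $\{u_0=0\}$ and is mapped by $u$ isomorphically onto a coordinate torus in $\A^N$. Its intersection with $Z$ is therefore empty or the complement of a hyperplane arrangement, and has diagonal $e_c$. Thus Lemma~\ref{lem: Fermat} gives
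\[
e_c(Z\cap T)^{\od}=e_c(Z)^{\od}=(z-1)\,\mu_{2\ell-1,\ell-1}.
\]

We stratify $\widehat Y=\pi^{-1}(Z)$ by the orbits of $M$. By condition (iv) of Proposition~\ref{prop: toric}, only the orbits over $T$ contribute off the diagonal. Since $e_c(\widehat Y)=(z-1)e_c(Y)$, we obtain
\[
e_c(Y)^{\od}=Q(z)\,\mu_{2\ell-1,\ell-1},\qquad Q(z)\coloneqq\sum_{\pi(O)=T}(z-1)^{\dim O-N}.
\]
The polynomial $Q$ is monic of degree $\dim M-N$. Since
\[
\mu_{2\ell-1,\ell-1}(x^{-1},y^{-1})=z^{2-N}\mu_{2\ell-1,\ell-1}(x,y),
\]
the second claim follows from \eqref{eq: duality} with $P(z)=z^{\dim M-N}Q(z^{-1})$.
\end{proof}

\subsection{Fano manifolds with one pair of Hodge types}\label{subsec: blocks}

\begin{proposition}\label{prop: blocks}
For every $\ell\ge1$, there is an integer $q_0(\ell)$ such that, for every $q\ge q_0(\ell)$, there is a Fano manifold $X_{q+\ell,q}$ satisfying
\[
h(X_{q+\ell,q})^{\od}\equiv_{2q+\ell}\mu_{q+\ell,q}.
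\]
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{subsec: Fermat}. Form $B\coloneqq M[k]$ with respect to the action of $\delta$ and the functions $u_1,\ldots,u_N$. Let $b$ be given by Lemma~\ref{lem: room}, and assume that
\[
k\ge k_0\coloneqq\max\{b+1,1\}.
\]
Then $-K_B-H$ is ample. Since $B$ is a finite union of torus orbits, $e(B)$ is diagonal.

We let $\nu$ act on $B$ through $M$, trivially on the coordinates $s_1,\ldots,s_k$. Let $-d_j\le0$ be the $\delta$-weight of $g_j$. The products of $g_j$ with the monomials of degree $d_j$ in $(u,s)$ are regular functions on $B$ of positive $\nu$-weight. We denote all of them, for all $j$, by $\psi_1,\ldots,\psi_R$.

We claim that $\psi\colon B\to\A^R$ is proper. Since $u\colon C\to\A^N$ is finite, condition (ii) of Proposition~\ref{prop: toric} shows that
\[
(u,s,g_1,\ldots,g_S)\colon M\times\A^k\longrightarrow\A^{N+k+S}
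\]
is proper. On each slice $\{\tau=1\}$, the functions $\psi_i$ include $g_j\tau^{d_j}=g_j$. Hence $(\varphi,\psi)\colon B\to\PP^{N+k-1}\times\A^R$ is proper over each standard chart of $\PP^{N+k-1}$, and the claim follows.

By Lemma~\ref{lem: Y}, the section $(f,s_1,\ldots,s_k)$ of $H^{\oplus(k+1)}$ is transversal to the zero section, and its zero locus is $Y$. Its Cayley hypersurface is
\[
V=\{p_0f+p_1s_1+\cdots+p_ks_k=0\}\subset B\times\PP^k .
\]
Here $\xi=H+H'$, where $H'$ is the hyperplane class of $\PP^k$. By Lemma~\ref{lem: Cayley},
\[
-K_V=\bigl((-K_B-H)+kH'\bigr)|_V
\]
is ample, and
\[
e(V)^{\od}=z^k\,e(Y)^{\od}=P(z)\,\mu_{k+2\ell-1,\,k+\ell-1}.
\]
Since $f$ and the $s_i$ are $\nu$-invariant, $\nu$ acts on $V$. Moreover, $\psi\colon V\to\A^R$ is proper. Thus Proposition~\ref{prop: approximation} applies to $V$. Put $q\coloneqq k+\ell-1$ and $d\coloneqq2q+\ell$. Since $P(0)=1$, the resulting Fano manifold $X$ satisfies
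\[
h(X)^{\od}\equiv_d\frac{P(z)}{1-z}\,\mu_{q+\ell,q}\equiv_d\mu_{q+\ell,q}.
\]
This proves the assertion with $q_0(\ell)=k_0+\ell-1$.
\end{proof}

\subsection{The middle Hodge number}\label{subsec: middle}

\begin{lemma}\label{lem: middle}
Let $r\ge2$, and let $D\in\Z[z]$ satisfy $D(0)=1$. Then every sufficiently large integer is the coefficient of $z^r$ in $D\cdot h(W)$ for some Fano manifold $W$ whose Hodge polynomial is diagonal.
\end{lemma}

\begin{proof}
For $2\le a\le r$, let $Q_a$ be a smooth quadric of dimension $2a$, and $Q'_a$ a smooth complete intersection of two quadrics of dimension $2a$. Both are Fano and have diagonal Hodge polynomials. Their middle Betti numbers are $2$ and $2a+4$ (see \cite{Reid}), so that
\begin{equation}\label{eq: quadrics}
\begin{split}
h(Q_a)-h(\PP^r)&=z^a+O(z^{a+1}),\\
h(Q'_a)-h(\PP^r)&=(2a+3)z^a+O(z^{a+1}).
\end{split}
\end{equation}
We take $W$ to be a product of $n$ factors, each equal to $\PP^r$, some $Q_a$ or some $Q'_a$. We call the coefficient of $z^r$ in $D\cdot h(W)$ the value of $W$.

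There are finitely many kinds of factors, and each has Hodge polynomial $1+z+O(z^2)$. Hence, for $i\le r$, the coefficient of $z^i$ in $D\cdot h(W)$ is $(1+o(1))\,n^i/i!$ as $n\to\infty$, uniformly in the choice of factors. Put
\[
\epsilon_a\coloneqq\frac{n^{r-a}}{(r-a)!}\qquad(1\le a\le r).
\]
By \eqref{eq: quadrics}, replacing a factor $\PP^r$ by $Q_a$ raises the value by $(1+o(1))\epsilon_a$, and by exactly $1$ if $a=r$. Replacing it by $Q'_a$ raises the value by $(2a+3+o(1))\epsilon_a$. In the same way, the values of $(\PP^r)^{n+1}$ and $(\PP^r)^n$ differ by $(1+o(1))\epsilon_1$.

Given a large integer $A$, take the largest $n$ such that the value of $(\PP^r)^n$ is at most $A$. Starting from this product, we perform the following stages for $a=2,\ldots,r$. At stage $a$, we replace factors $\PP^r$ by $Q'_a$ as long as the value stays at most $A$, and then do the same with $Q_a$.

Before stage $a$, the value falls short of $A$ by at most $(1+o(1))\epsilon_{a-1}$. Since $a(r-a+1)\ge r$, the stage therefore uses at most
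\[
\frac{(1+o(1))\,n}{(2a+3)(r-a+1)}+O(1)\le(1+o(1))\,\frac{n}{2r}
\]
factors, and it leaves a shortfall of at most $(1+o(1))\epsilon_a$. As there are $r-1$ stages, we do not run out of factors $\PP^r$ when $A$ is large. The last replacements raise the value in steps of $1$, so the final value is $A$.
\end{proof}

\subsection{Proof of Theorem~B}\label{subsec: proof}

\begin{proof}[Proof of Theorem~B]
Set $t_0(w)\coloneqq\max\{q_0(\ell)\mid1\le\ell\le w\}\ge1$. Let $t\ge t_0(w)$ and $d\coloneqq w+2t$. By Proposition~\ref{prop: blocks}, we can form the Fano manifold
\[
X'\coloneqq\PP^1\times\prod_{\substack{p>q\ge0\\ p+q=w}}\bigl(X_{p+t,\,q+t}\bigr)^{a^{p,q}} .
\]
The Hodge polynomial of each factor has constant term $1$ and no off-diagonal terms of degree less than $d$. Hence the K\"unneth formula gives
\begin{align}\label{eq: final}
h(X')^{\od}\equiv_d\sum_{\substack{p>q\ge0\\ p+q=w}}a^{p,q}\,\mu_{p+t,\,q+t}.
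\end{align}
If $w$ is odd, then $X=X'$ satisfies (i) and (ii).

If $w$ is even, let $D$ be the diagonal part of $h(X')$, and put $r\coloneqq d/2\ge2$. Note that $D$ does not depend on $a^{w/2,w/2}$. By Lemma~\ref{lem: middle}, there is a Fano manifold $W$ with diagonal Hodge polynomial such that $h^{r,r}(X'\times W)=a^{w/2,w/2}$. Multiplication by $h(W)$ does not affect \eqref{eq: final}. Thus $X=X'\times W$ satisfies (i) and (ii).
\end{proof}

\subsection{Two examples}
We first illustrate Proposition~\ref{prop: toric}. Let $C$ be the cone over the twisted cubic. Its minimal resolution is the total space of $\cO_{\PP^1}(-3)$, whose anti-canonical bundle has degree $-1$ on the zero section. Here $G=\Gm$ acts with weights $(1,1,-3)$. The choice $(k_1,k_2,k_3)=(2,2,1)$ gives the total space $M$ of $\cO_{\PP^3}(-3)$, on which $-K_M$ is the pull-back of $\cO(1)$.

We next compare the two kinds of building blocks for $w=3$. The manifold $F_{q+3,q}$ of Lemma~\ref{lem: triangular} comes from a quintic threefold, and its middle cohomology has Hodge numbers $1,101,101,1$. For $X_{q+3,q}$, we start from the Fermat cubic sevenfold, whose middle cohomology has Hodge numbers $1,84,84,1$. The entries $84$ count the square-free monomials of degrees $3$ and $6$ in nine variables, and none of these is invariant under $\Gamma\cong(\Z/3)^8$. Hence, for $q\ge q_0(3)$, the first nonzero cohomology group of odd degree of $X_{q+3,q}$ has Hodge numbers $1,0,0,1$, like that of a rigid Calabi--Yau threefold.

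\end{document}
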